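\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{The (2+1)-dimensional Hirota-Maxwell-Bloch equation: Darboux transformation with variable eigenvalues, global solitons and the semicircle law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the $n$-fold Darboux transformation (DT) of the (2+1)-dimensional Hirota-Maxwell-Bloch equation (HMBE) to eigenvalues that vary and collide. Under a condition on the location of the initial eigenvalues, we prove that an $n$-soliton exists for all $t\ge0$ with bounded spectrum if and only if its data continue analytically in $y$ to a half-plane, the eigenvalue polynomial remaining bounded there. This class contains fully localized solitons of finite energy. Their amplitude decays like $t^{-1/2}$, and their transverse energy profile resolves into exactly $n$ semicircles.
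\end{abstract}

\section{Introduction}

Solitons are the basic exact solutions of the integrable models of nonlinear optics, and the DT is the usual way to find them. One such model is the HMBE, which governs an ultrashort pulse in a doped fibre. For its (2+1)-dimensional version, a DT with constant eigenvalues and a one-soliton solution were obtained in \cite{YSZM}. Solitons with constant eigenvalues carry the same energy on every line $y=\mathrm{const}$, so they are never localized. The Lax pair also allows eigenvalues that depend on $y$ and $t$. These obey a Riemann wave equation, and the corresponding solitons are expected to break. Here we ask which of them do not break, and what becomes of them. For every order $n$ we obtain three results.
\begin{itemize}
\item All $n$-soliton solutions, with variable or multiple eigenvalues, are described by one linear condition on a rational function (Theorem 1).
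\item There is a necessary and sufficient condition on the initial data for existence on $0\le t<\infty$ with bounded spectrum, and a formula for the solution (Theorem 2).
\item The localized solitons in this class resolve into $n$ semicircular energy profiles of width proportional to $\sqrt t$ (Theorem 3).
\end{itemize}

Earlier work is recalled in Section 2, and the equation in Section 3. Section 4 contains the DT. Section 5 contains the construction and classification of global solitons, their asymptotics, and examples. Section 6 concludes.

\section{Brief review of the known soliton solutions}

The $n$-fold DT of the (1+1)-dimensional HMBE was given in \cite{LHP}. In 2+1 dimensions it was carried over to the Schr\"odinger-Maxwell-Bloch equation in \cite{SMB} and to the HMBE in \cite{YSZM}. For reductions of the HMBE, later papers produced multi-solitons, breathers and rogue waves \cite{ZLW,JG}, and deformed solitons containing an arbitrary function \cite{YZW}. The eigenvalues in these constructions are constant.

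The transport of scattering data in $y$ and the Riemann equation for the eigenvalues go back to Calogero and Degasperis \cite{CD}, Zakharov \cite{Z} and Bogoyavlenskii \cite{B}; see \cite{St} for the twistor description. The usual explicit example has an eigenvalue linear in $y$, which becomes infinite in finite time \cite{MVNL}. Section 4 puts these ideas in a form that remains valid when eigenvalues collide.

The eigenvalue equation is equivalent to the complex Burgers equation. Its solution by analytic curves is well known \cite{KO}. Its solution with the Cauchy transform of a measure as initial value is free convolution with a semicircle distribution \cite{V,Bi}. For a single eigenvalue, the mechanism of Subsection 5.1 and the limit profile of Subsection 5.3 are taken from that theory. To our knowledge, the converse in Subsection 5.2, the asymptotics for $n$ branching eigenvalues, and the resulting classification of HMBE solitons are new.

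\section{The (2+1)-dimensional Hirota-Maxwell-Bloch equation}

We study the focusing system of \cite{YSZM},
\begin{align}
iq_t+\epsilon_1q_{xy}+i\epsilon_2q_{xxy}-vq+i(wq)_x-2ip&=0,\label{e1}\\
v_x+2\epsilon_1(|q|^2)_y-2i\epsilon_2(q^*_{xy}q-q^*q_{xy})&=0,\\
w_x-2\epsilon_2(|q|^2)_y&=0,\\
p_x-2i\omega p-2\eta q&=0,\\
\eta_x+q^*p+p^*q&=0.\label{e5}
\end{align}
The fields $v,w,\eta$ and the constants $\omega,\epsilon_1,\epsilon_2$ are real, and $(\epsilon_1,\epsilon_2)\ne(0,0)$. We fix a real constant $\eta_0$ and require
\begin{equation}\label{bc}
(v,w,p,\eta)\to(0,0,0,\eta_0)\qquad\text{as }x\to-\infty .
\end{equation}
Then $q$ determines the other four fields. Put
\begin{equation}
c(\lambda)=2\epsilon_1\lambda+4\epsilon_2\lambda^2,\qquad
D=\partial_t-c(\lambda)\partial_y,\qquad
\theta(\lambda)=\frac{i\eta_0}{\lambda+\omega}.
\end{equation}
Here $\lambda$ is an independent variable, and $D$ acts at fixed $\lambda$. The system is the compatibility condition $DA-B_x+[A,B]=0$ of $\Psi_x=A\Psi$, $D\Psi=B\Psi$, where
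\begin{gather}
A=-i\lambda\sigma_3+A_0,\qquad B=\lambda B_1+B_0+\frac{i}{\lambda+\omega}B_{-1},\label{lax}\\
A_0=\begin{pmatrix}0&q\\-q^*&0\end{pmatrix},\quad
B_1=iw\sigma_3+2i\epsilon_2\sigma_3A_{0y},\quad
B_{-1}=\begin{pmatrix}\eta&-p\\-p^*&-\eta\end{pmatrix},\\
B_0=\begin{pmatrix}-iv/2&i\epsilon_1q_y-\epsilon_2q_{xy}-wq\\
i\epsilon_1q^*_y+\epsilon_2q^*_{xy}+wq^*&iv/2\end{pmatrix}.
\end{gather}
The off-diagonal entries of $B_1$ and $B_0$ are forced by the coefficients of $\lambda^2$ and $\lambda$ in the compatibility condition. So any traceless $B$ of the shape (\ref{lax}) that is compatible with $A$ and anti-Hermitian for real $\lambda$ gives a solution.

We write $\C_+$ for the open upper half-plane and $f^*(\lambda)=\overline{f(\bar\lambda)}$.

\section{DT with variable eigenvalues}

\subsection{One-fold DT}

Let $\lambda_1=\alpha+i\beta\in\C_+$ and $\gamma\ne0$ be smooth functions of $(y,t)$. The one-fold DT of the zero potential is
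\begin{equation}\label{one}
q=\frac{4\beta E}{1+|E|^2},\qquad E=\frac{\gamma\,e^{-2i\lambda_1x}}{2i\beta}.
\end{equation}
The case $n=1$ of the next subsection shows that it solves (\ref{e1})--(\ref{bc}) exactly when
\begin{equation}
\lambda_{1t}=c(\lambda_1)\lambda_{1y},\qquad
\gamma_t=(c(\lambda_1)\gamma)_y+2\theta(\lambda_1)\gamma .
\end{equation}
These equations involve a single smooth eigenvalue. For $n>1$ eigenvalues may branch, so we work with their symmetric functions.

\subsection{$n$-fold DT}

Let $P(\lambda)$ be monic of degree $n$ with roots $\lambda_1,\dots,\lambda_n\in\C_+$, repetitions allowed. Let $S(\lambda)$ have degree less than $n$ and be coprime to $P$. We call $R=S/P$ \emph{data of order $n$}, and the $\lambda_j$ its eigenvalues. The sign $\equiv$ denotes congruence modulo $P$ of functions holomorphic near the $\lambda_j$. Put $E=e^{-2i\lambda x}S/P^*$ and look for a Darboux matrix
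\begin{equation}\label{T}
T=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix},\qquad
T\binom{E}{1}\equiv0,
\end{equation}
with polynomial entries $a=\lambda^n+a_1\lambda^{n-1}+\cdots$ and $b=b_1\lambda^{n-1}+\cdots$.

This is a square real linear system for the coefficients. It gives $aa^*+bb^*\equiv b^*(aE+b)\equiv0$. The polynomial $aa^*+bb^*$ is invariant under $*$, so it is divisible by $PP^*$. For the homogeneous system its degree is less than $2n$. It then vanishes, and real values of $\lambda$ give $a=b=0$. Hence $T$ exists, is unique, depends smoothly on $x$ and on the coefficients of $P,S$, and satisfies $\det T=PP^*$.

Modulo $P$, the function $E$ decays exponentially as $x\to-\infty$, and $1/E$ does so as $x\to+\infty$. The same linear system therefore gives
\begin{equation}\label{lim}
T\to\diag(P^*,P)\quad(x\to-\infty),\qquad T\to\diag(P,P^*)\quad(x\to+\infty).
\end{equation}
The convergence is exponential, holds for all derivatives, and is locally uniform in the data.

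By (\ref{T}), the adjugate of $T$ is congruent to $\binom E1(b^*,a)$. This gives the following rule.

\medskip
\noindent($\dagger$) \emph{Let a rational matrix $W$, holomorphic near the $\lambda_j$, have the same $*$-symmetry as $T$. If $W\binom E1\equiv0$, then $WT^{-1}$ has no poles at the roots of $PP^*$.}
\medskip

The $x$-derivative of (\ref{T}) shows that the rule applies to $T_x-i\lambda T\sigma_3$. Expanding at infinity, we find $T_x-i\lambda T\sigma_3=AT$, with $A$ as in (\ref{lax}) and
\begin{equation}\label{q}
q=q[R]:=2ib_1,\qquad |q|^2=2i\,\partial_xa_1 .
\end{equation}
Together with (\ref{lim}) this yields the first of the relations
\begin{equation}\label{en}
\int_\R|q|^2dx=4\sum_j\im\lambda_j,\qquad
\max_j\im\lambda_j\le\sup_x|q|\le2\sum_j\im\lambda_j .
\end{equation}
The lower bound holds because $\lambda_j$ is an eigenvalue of $i\sigma_3(\partial_x-A_0)$ and $i\sigma_3\partial_x$ is self-adjoint. For distinct roots, the upper bound holds because $T$ is a product of one-fold DTs, each changing $q$ by at most $2\im\lambda_j$. It extends to multiple roots by continuity.

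The functions $q[R]$ are the reflectionless Zakharov-Shabat potentials with $n$ eigenvalues in $\C_+$, counted with multiplicity \cite{ZS,ADM}. By an \emph{$n$-soliton} we mean a smooth solution of (\ref{e1})--(\ref{bc}) with $q=q[R]$, where the coefficients of $P$ and $S$ are smooth in $(y,t)$.

We now find all such $R$. Set $\ell=DP/P$ and
\begin{equation}
\Psi=T\diag(P^*,P)^{-1}e^{(-i\lambda x+\theta t)\sigma_3},\qquad
W=DT+T\diag(\theta-\ell^*,-\theta-\ell).
\end{equation}
Then $\det\Psi=1$, $\Psi_x=A\Psi$ and $D\Psi=WT^{-1}\Psi$. If $\ell$ is a polynomial, $D$ preserves congruences. Applying $D$ to (\ref{T}) then gives
\begin{equation}\label{key}
W\binom E1\equiv\frac{e^{-2i\lambda x}}{P^*}\big((2\theta+\ell)S-DS\big)\binom{a}{-b^*}.
\end{equation}

Suppose first that
\begin{equation}\label{cond}
\ell\ \text{is a polynomial},\qquad DS\equiv(2\theta+\ell)S .
\end{equation}
By ($\dagger$), the only finite pole of $B=WT^{-1}$ is a simple one at $-\omega$, and $B=O(\lambda)$ at infinity. It is traceless, anti-Hermitian for real $\lambda$, and compatible with $A$. By (\ref{lim}) it tends to $\theta\sigma_3$ as $x\to-\infty$. So we have an $n$-soliton. The residue of $B$ gives
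\begin{equation}\label{bloch}
\eta=\eta_0\frac{|a|^2-|b|^2}{|P|^2}\bigg|_{\lambda=-\omega},\qquad
p=\eta_0\frac{2ab}{|P|^2}\bigg|_{\lambda=-\omega}.
\end{equation}

Conversely, take an $n$-soliton and its matrix $B$. By compatibility, $\Psi^{-1}(D\Psi-B\Psi)$ does not depend on $x$. For real $\lambda\ne-\omega$ it tends to zero as $x\to-\infty$. Hence $W=BT$, which is holomorphic in $\C_+$. Its $(2,2)$ entry is $Da^*-(\theta+\ell)a^*$, and $a^*(\lambda_j)\ne0$ for large positive $x$. So $\ell$ is a polynomial. The left side of (\ref{key}) is congruent to zero, and $a(\lambda_j)\ne0$ for large negative $x$. This proves (\ref{cond}).

Finally, $DR-2\theta R=(DS-\ell S-2\theta S)/P$. Since $S$ and $P$ are coprime, (\ref{cond}) says exactly that this function has no poles in $\C_+$. We have proved the following.

\begin{theorem}
Smooth data $R$ of order $n$ define an $n$-soliton by (\ref{q}) if and only if
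\begin{equation}\label{lin}
D\big(e^{-2\theta t}R\big)\ \text{is holomorphic in }\lambda\in\C_+ .
\end{equation}
In that case $DP/P$ is a polynomial, and $p,\eta$ are given by (\ref{bloch}).
\end{theorem}

We shall also need the conservation laws of the eigenvalues. Let $h,\tilde h$ be holomorphic near the $\lambda_j$, with $\tilde h'=ch'$. Integration by parts in the argument principle gives $\partial_t\sum h(\lambda_j)=-(2\pi i)^{-1}\oint h'P_t/P\,d\lambda$. Since $P_t/P=cP_y/P+\ell$, we obtain, also at collisions,
\begin{equation}\label{cons}
\partial_t\sum_jh(\lambda_j)=\partial_y\sum_j\tilde h(\lambda_j).
\end{equation}

\section{Soliton solutions}

We consider solitons on $y\in\R$, $t\ge0$, with initial data $R_0=S_0(\lambda;y)/P_0(\lambda;y)$. Such a soliton is called \emph{global} if its eigenvalues stay in a bounded set.

Note that $\im c(\lambda)=c'(\re\lambda)\im\lambda$. We assume that no initial eigenvalue lies on the line $c'(\re\lambda)=0$. This is no restriction when $\epsilon_2=0$. The assumption persists in time, because for real $c(\lambda)$ the equation $DP=\ell P$ is a linear ordinary differential equation along the lines $y+ct=\mathrm{const}$.

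So $R$ splits into two parts, according to the sign of $\im c$ at the poles, and (\ref{lin}) holds for each part separately. The substitution $(y,c)\to(-y,-c)$ exchanges the two cases. It is therefore enough to treat eigenvalues in
\begin{equation}
\Pi=\{\lambda:\ \im\lambda>0,\ c'(\re\lambda)>0\}.
\end{equation}
This is a half-plane or a quadrant, which $c$ maps conformally onto $\C_+$. We write $z=y+c(\lambda)t$ and $z_j=y+c(\lambda_j)t$.

Two standard facts will be used \cite{G,Ra}.
\begin{itemize}
\item[(F1)] A bounded continuous function on $\R$ extends to a bounded holomorphic function in $\C_+$ if and only if its Fourier transform is supported in $[0,\infty)$. The extension is the Poisson integral. A holomorphic function with smooth boundary values is smooth up to $\R$.
\item[(F2)] Let $\lambda_j(z)$ be the roots of a monic polynomial with holomorphic coefficients, and let $\chi$ be harmonic. The sum of the $k$ largest numbers $\chi(\lambda_j(z))$ is continuous and subharmonic. Indeed, away from a discrete set it is locally a maximum of harmonic functions.
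\end{itemize}

\subsection{Construction of global solitons}

Assume the following condition.

\medskip
\noindent\textbf{(H)} \emph{The coefficients of $P_0$ and $S_0$ extend from $y\in\R$ to holomorphic functions of $z\in\C_+$, continuous up to $\R$. Those of $P_0$ are bounded. The polynomials $P_0(\cdot;z)$ and $S_0(\cdot;z)$ are coprime for every $z\in\C_+$.}
\medskip

The roots of $P_0(\cdot;z)$ are bounded. Apply (F2) and the maximum principle with $\chi=-\im\lambda$ and $\chi=-c'(\re\lambda)$. This shows that the roots lie in $\Pi$ for all $\im z\ge0$. For $z$ in a compact set, they therefore stay in a compact subset of $\Pi$.

For $t\ge0$ the function $P_0(\lambda;y+c(\lambda)t)$ is holomorphic in $\lambda\in\Pi$. Its zeros cannot reach $\partial\Pi$ or infinity while $(y,t)$ stays bounded. By the argument principle there are always $n$ of them, and they are the roots of a smooth monic polynomial $P(\lambda;y,t)$. Since $Dz=0$, the quotient $DP/P$ has no poles and is a polynomial. Define
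\begin{equation}\label{sol}
R(\lambda;y,t)=\text{sum of the principal parts in $\Pi$ of}\quad
e^{2\theta(\lambda)t}\,\frac{S_0(\lambda;y+c(\lambda)t)}{P_0(\lambda;y+c(\lambda)t)} .
\end{equation}
By coprimality $R$ has order $n$, and $Dz=0$ gives (\ref{lin}). So (\ref{sol}) is a global $n$-soliton with data $R_0$.

If $z_j$ is bounded, then $\im c(\lambda_j)$ is bounded below. Hence $t=\im z_j/\im c(\lambda_j)$ and $y$ are bounded. Thus
\begin{equation}\label{proper}
\min_j|z_j|\to\infty\qquad\text{as }|y|+t\to\infty .
\end{equation}
The construction of $P$, and (\ref{proper}), use only the assumptions on $P_0$.

\subsection{Uniqueness and completeness}

\paragraph{A closed form.}
Let $\rho(\lambda;y,t)$ be a smooth function, holomorphic in $\lambda\in\Pi$, divided by a smooth monic polynomial with roots in $\Pi$. Assume that $D\rho$ is holomorphic in $\Pi$. Below, $\Res$ is the sum of the residues in $\lambda$ at these roots, and $\rho_m=\Res\lambda^m\rho$. For a number $m\ge0$ and a function $h(\lambda,z)$ that is holomorphic near the points $(\lambda_j,z_j)$, put
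\begin{equation}
\vartheta=\Res\big[\lambda^m h(\lambda,z)\,\rho\,(dy+c(\lambda)\,dt)\big].
\end{equation}
Then $d\vartheta=\Res[\lambda^mhD\rho]\,dt\wedge dy=0$.

\paragraph{Uniqueness.}
Let $G=[-Y,Y]\times[0,\tau]$ and take $h=1/(z-y_1-c(\lambda)t_1)$. For $(y,t)\ne(y_1,t_1)$ this kernel is holomorphic in all of $\Pi$. The map $(y,t)\mapsto z$ preserves orientation. So Stokes' theorem gives
\begin{equation}
\frac1{2\pi i}\oint_{\partial G}\vartheta=
\begin{cases}\rho_m(y_1,t_1),&(y_1,t_1)\text{ inside }G,\\
0,&(y_1,t_1)\text{ outside }G.\end{cases}
\end{equation}
Suppose $\rho$ has no poles at $t=0$. The bottom side then contributes nothing. The integral over the other three sides is real-analytic in $(y_1,t_1)$ on their complement, which is connected. It vanishes outside $G$, hence also inside. So $\rho$ has no poles for any $t\ge0$.

For two solitons with the same initial data, $\rho=e^{-2\theta t}(R-\tilde R)$ gives $R=\tilde R$.

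The polynomial $P$ is also determined by $P_0$ alone. Let $P,\tilde P$ have the same initial value, with $DP/P$ and $D\tilde P/\tilde P$ polynomial. Since $D(P_y/P)=\ell_y$, we may take $\rho=P_y/P-\tilde P_y/\tilde P$, and we get $\rho=0$. Then $P_t/P-\tilde P_t/\tilde P$ is a polynomial vanishing at infinity. So $P=\tilde P$.

\paragraph{Continuation of $P_0$.}
Now take a global soliton, and assume that the closure of its set of initial eigenvalues contains at most one point of $\partial\Pi$. Put $s_j=c(\lambda_j)$. Let $K$ be the closed convex hull of all the values $s_j(y,0)$. It meets $\R$ in at most one point $s_0$, and $\C_+\setminus K$ is connected.

Fix $s_*\in K$, and choose $r$ with $|s_j|<r$ for all $y,t$. Using the principal branch, set
\begin{equation}
L(s;y,t)=\sum_j\log\frac{s-s_j}{s-s_*}.
\end{equation}
This is defined for $s\notin K$ when $t=0$. For $|s|>r$ it is defined for all $t\ge0$ and is bounded in $(y,t)$. Apply (\ref{cons}) with $h=\log\frac{s-c}{s-s_*}$ and $\tilde h=sh+c$. We get
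\begin{equation}\label{L}
L_t=\partial_y\Big(sL+\sum_js_j\Big),\qquad |s|>r .
\end{equation}

Let $g(y)=\int\hat g(k)e^{iky}dk$ with $\hat g\in C_c^\infty(0,\infty)$. For some $k_0>0$, the $L^1$ norms of $g(\cdot+i\nu)$ and $g'(\cdot+i\nu)$ are at most $Ce^{-k_0\nu}$ for $\nu\ge0$. The function
\begin{equation}
\Phi(s)=\int_\R L(s;y,0)\,g(y)\,dy
\end{equation}
is holomorphic off $K$ and vanishes at infinity. By (\ref{L}),
\[
\frac{d}{dt}\int_\R L(s;y,t)\,g(y+st)\,dy=-\int_\R\sum_js_j\;g'(y+st)\,dy .
\]
For $\im s>0$ the integral on the left tends to zero as $t\to\infty$. Hence, for $|s|>r$ and $\im s>0$,
\begin{equation}\label{Lap}
\Phi(s)=\int_0^\infty\!\!\int_\R\sum_js_j(y,t)\,g'(y+st)\,dy\,dt .
\end{equation}
The right side is holomorphic in all of $\C_+$ and is bounded by $C/\im s$. It agrees with $\Phi$ on the connected set $\C_+\setminus K$. So $\Phi$ extends holomorphically to $\C$, except possibly at $s_0$.

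The singularity at $s_0$ is removable. Below the real axis we have $|s-s_j|\ge|\im s|$, so near $s_0$
\begin{equation}\label{logb}
|\Phi(s)|\le C\big(1+\big|\log|\im s|\big|\big),\qquad \im s<0 .
\end{equation}
Thus $|\Phi|\le C/|\im s|$ on both sides of the axis. The mean value inequality for $\log|\Phi|$, on the circle about $s$ of radius $|s-s_0|/2$, gives $|\Phi(s)|\le C'/|s-s_0|$. So there is at most a simple pole, and (\ref{logb}) excludes it.

By Liouville's theorem $\Phi=0$. Expanding in $1/s$ and using $\int g\,dy=0$, we find $\int\sum_js_j(y,0)^m g(y)\,dy=0$ for all $m\ge1$ and all $g$. By (F1) and Newton's identities, the coefficients of $\prod(s-s_j(y,0))$ extend to bounded holomorphic functions in $\C_+$. By (F2) its roots remain in $\C_+$. Applying $c^{-1}$ to the roots, we obtain the extension of $P_0$ required in (H).

By uniqueness, $P$ is the polynomial of Subsection 5.1. In particular (\ref{proper}) holds.

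\paragraph{Continuation of $S_0$.}
Take $\rho=e^{-2\theta t}R$ and $h=1/(z-z_0)$. Given $r_0>0$, use (\ref{proper}) to choose $Y>r_0$ and $\tau$ so that $|z_j|>r_0$ on the three upper sides of $G$. For non-real $z_0$ with $|z_0|<r_0$,
\begin{equation}
\frac1{2\pi i}\oint_{\partial G}\vartheta=
\frac1{2\pi i}\int_{-Y}^Y\frac{\rho_m(y,0)}{y-z_0}\,dy
+\big(\text{a function holomorphic in }|z_0|<r_0\big).
\end{equation}
For $\im z_0<0$ the left side vanishes, because $\im z_j\ge0$ and $\vartheta$ is closed throughout $G$. By the Plemelj formula, its boundary value from above is $\rho_m(y,0)$. Since $r_0$ is arbitrary, each $\rho_m(y,0)$ extends holomorphically to $\C_+$.

These moments are the coefficients of $R_0$ at $\lambda=\infty$. So the coefficients of $S_0=P_0R_0$ extend as well. Formula (\ref{sol}) now defines a solution of (\ref{lin}) with denominator $P$, and by the uniqueness argument it equals $R$.

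Suppose $P_0(\cdot;z)$ and $S_0(\cdot;z)$ had a common root $\lambda$ for some $z\in\C_+$. Then $R$ would have order less than $n$ at the point $t=\im z/\im c(\lambda)$, $y=z-c(\lambda)t$. This is impossible, so (H) holds. We summarize.

\begin{theorem}
Let $R_0$ be smooth initial data of order $n$ whose eigenvalues form a bounded subset of $\Pi$.

(i) If (H) holds, then (\ref{sol}) is a global $n$-soliton. It is the only soliton on $t\ge0$ with these data.

(ii) Suppose the closure of the set of initial eigenvalues contains at most one point of $\partial\Pi$. Then a global soliton with these data exists if and only if (H) holds.
\end{theorem}

\subsection{Localized solitons and the semicircle law}

Assume (H), and assume in addition that
\begin{equation}\label{loc}
\lim_{y\to\pm\infty}P_0(\lambda;y)=\prod_{j=1}^n(\lambda-\alpha_j),\qquad
\E=\iint|q(x,y,0)|^2\,dx\,dy<\infty .
\end{equation}
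By (\ref{en}) the $\alpha_j$ are real. By (F1), $P_0(\lambda;z)$ has the same limit uniformly as $z\to\infty$ with $\im z\ge0$. So (\ref{proper}) shows that the eigenvalues approach the $\alpha_j$ as $|y|+t\to\infty$.

By (\ref{en}) and (\ref{lim}), $q\to0$ as $|x|+|y|\to\infty$ at each time. The energy $\E$ is conserved: in (\ref{cons}) with $h=\lambda$, the imaginary part of the flux is $O(\sum\im\lambda_j)$, which tends to zero as $|y|\to\infty$.

\paragraph{Clusters.}
Let $\alpha$ occur $d$ times among the $\alpha_j$. In a half-plane $\im z\ge\nu_0$ with $\nu_0$ large, exactly $d$ roots of $P_0(\cdot;z)$ are close to $\alpha$. Write them as $\alpha+\varphi_j$. They are the roots of a holomorphic factor of $P_0$. We translate $z$ so that this half-plane becomes $\im z\ge0$, which does not affect the scaling limits below.

The imaginary part of the sum of all $n$ roots is a Poisson integral, with integral $\E/4$ over each horizontal line. Hence the bounded harmonic function $u=\sum\im\varphi_j$ is the Poisson integral of a positive integrable function. Denote its mass by $\pi M$. The numbers $4\pi M$ of the different clusters add up to $\E$. We have
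\begin{equation}\label{u}
u(z)\le\frac{M}{\im z},\qquad Nu(Nz)\to M\im\Big(-\frac1z\Big)\quad(N\to\infty).
\end{equation}
The convergence is uniform on each half-plane $\im z\ge\varepsilon>0$, and it holds in $L^1$ on the line $\im z=1$.

\paragraph{A bound for the roots.}
Fix $z\in\C_+$ and let $\varphi$ be one of the $\varphi_j(z)$. The function
\[
z'\mapsto\prod_j\frac{\varphi_j(z')-\varphi}{\varphi_j(z')-\bar\varphi}
\]
is holomorphic in $\C_+$, is bounded by $1$, and vanishes at $z$. By the Schwarz lemma its modulus at $z'=\re z+2i\im z$ is at most $1/3$. So one factor has modulus at most $3^{-1/d}$, and the corresponding root satisfies $|\varphi_j(z')-\varphi|\le C_d\im\varphi\le C_du(z)$. Iterating, and using $\varphi_j\to0$ at infinity, we get
\begin{equation}\label{root}
|\varphi_j(z)|\le C_d\sum_{k\ge0}u(\re z+2^ki\im z)\le\frac{2C_dM}{\im z}.
\end{equation}

\paragraph{The scaling limit.}
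By (\ref{root}), the coefficients of $\prod_j(\zeta-N\varphi_j(Nz))$ form a normal family in $\C_+$. Take a limit along a sequence $N\to\infty$, and let $f_j(z)$ be its roots. Then $\im f_j\ge0$ and $\sum\im f_j=M\im(-1/z)$. Dominated convergence in (\ref{root}) gives, with $z=y+i\nu$,
\[
|f_j(z)|\le C_dM\sum_{k\ge0}\frac{2^k\nu}{y^2+4^k\nu^2}\le\frac{C}{|z|}.
\]
So the $m$-th elementary symmetric function of the $f_j$ is $O(|z|^{-m})$, and its imaginary part tends to zero on $\R\setminus\{0\}$. By reflection and Liouville's theorem it is a constant times $z^{-m}$. Therefore $f_j=-\mu_j/z$ with constants $\mu_j$. Since $\im f_j\ge0$, we may order them as $\mu_1\ge\dots\ge\mu_d\ge0$, and $\sum\mu_j=M$.

The $\mu_j$ do not depend on the sequence. Let $U_k(z)$ be the sum of the $k$ largest $\im\varphi_j(z)$, and let $I_k(\nu)=\int U_k(y+i\nu)\,dy$. By (F2), $U_k$ is subharmonic, and $0\le U_k\le u$. So $I_k$ is convex and bounded on $(0,\infty)$, hence nonincreasing. Since $I_k(N)=\int NU_k(N(y+i))\,dy$, the $L^1$ convergence in (\ref{u}) gives
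\[
I_k(\infty)=\pi(\mu_1+\dots+\mu_k).
\]
This determines the $\mu_j$. It also shows that they are positive:
\[
\pi\mu_d\ge\pi M-I_{d-1}(1)=\int\min_j\im\varphi_j(y+i)\,dy>0 .
\]
We conclude that, locally uniformly in $z\in\C_+$,
\begin{equation}\label{scal}
\prod_j\big(\zeta-N\varphi_j(Nz)\big)\to\prod_j\Big(\zeta+\frac{\mu_j}{z}\Big)\qquad(N\to\infty).
\end{equation}
Moreover $\kappa=c'(\alpha)>0$. Otherwise $\Pi-\alpha$ would be a quadrant containing all the $N\varphi_j$, whereas $-\mu_j/z$ covers $\C_+$.

\paragraph{Large time.}
Put $\xi=(y+c(\alpha)t)/\sqrt t$ and $\lambda=\alpha+\zeta/\sqrt t$. Then
\begin{equation}
z=\sqrt t\,(\xi+\kappa\zeta)+4\epsilon_2\zeta^2 .
\end{equation}
Fix $\varepsilon>0$. For large $t$, consider an eigenvalue near $\alpha$ with $\im\zeta\ge\varepsilon$. It has $\im z\ge\kappa\varepsilon\sqrt t/2$, so (\ref{root}) bounds $|\zeta|$. Also $\sqrt t\,u(z)\ge\varepsilon$, so (\ref{u}) bounds $|\xi|$. Both bounds are independent of $y$ and $t$.

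On compact sets of $(\xi,\zeta)\in\R\times\C_+$, (\ref{scal}) with $N=\sqrt t$ shows that the equation for the eigenvalues converges uniformly to
\[
\prod_j\Big(\zeta+\frac{\mu_j}{\xi+\kappa\zeta}\Big)=0 .
\]
The $j$-th factor has a root in $\C_+$ exactly when $\xi^2<4\kappa\mu_j$, and then $\im\zeta=(4\kappa\mu_j-\xi^2)^{1/2}/(2\kappa)$. By Hurwitz's theorem the eigenvalues converge to these roots, with multiplicity. The remaining eigenvalues contribute at most $n\varepsilon$ to $\sqrt t\sum\im\lambda_j$. Now let $\varepsilon\to0$, sum over the clusters, and use (\ref{en}). This proves the uniform statements below.

\begin{theorem}
Under (H) and (\ref{loc}), the soliton (\ref{sol}) has constant energy $\E$ and tends to zero as $|x|+|y|\to\infty$ at each $t\ge0$. The numbers $\kappa_j=c'(\alpha_j)$ are positive. There are $\mu_1,\dots,\mu_n>0$ with $4\pi\sum\mu_j=\E$ such that, as $t\to\infty$,
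\begin{equation}\label{semi}
\int_\R|q(x,y,t)|^2dx=\sum_{j=1}^n\frac{2}{\kappa_jt}
\Big(4\kappa_j\mu_jt-\big(y+c(\alpha_j)t\big)^2\Big)_+^{1/2}+o(t^{-1/2})
\end{equation}
uniformly in $y$. The remainder also tends to zero in $L^1(dy)$, and $\sup_{x,y}|q|$ lies between two positive multiples of $t^{-1/2}$ for large $t$.
\end{theorem}

The $L^1$ statement follows from the uniform one. Indeed, the $j$-th semicircle has area $4\pi\mu_j$, so both sides of (\ref{semi}) have integral $\E$, and the main term is supported on a set of length $O(\sqrt t)$.

\subsection{Particular cases}

a) The data $R_0=\gamma_0e^{2i\mu y}/(\lambda-\lambda_1)$, with constants $\lambda_1,\mu$ and $\gamma_0\ne0$, give the one-soliton of \cite{YSZM}. Now change its eigenvalue on a bounded $y$-interval, within $\Pi$. A holomorphic function that is constant on a boundary interval is constant. So, by Theorem 2, no such change gives a global soliton, however small it is.

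b) Take $m>0$ and a real $\alpha$ with $\kappa=c'(\alpha)>0$. Let $R_0$ be the principal part in $\Pi$ of $\big(c(\lambda)-c(\alpha)+m/(y+i)\big)^{-1}$. Conditions (H) and (\ref{loc}) hold. With $Y=y+c(\alpha)t$, formula (\ref{sol}) gives the explicit localized soliton (\ref{one}), where
\begin{equation}
c(\lambda_1)-c(\alpha)=s=\frac{-2m}{Y+i+\sqrt{(Y+i)^2-4mt}},\qquad
\gamma=\frac{e^{2i\eta_0t/(\lambda_1+\omega)}}{c'(\lambda_1)\,(1-ts^2/m)}.
\end{equation}
Here $\lambda_1\in\Pi$ and the square root lies in $\C_+$. The energy is $4\pi m/\kappa$. The solution is smooth for $t>-1/(4m)$. Backward in time it breaks at $t=-1/(4m)$, when $s_y$ becomes infinite at $Y=0$.

The Maxwell-Bloch term controls the motion in $x$. For $|Y|\le(2-\varepsilon)\sqrt{mt}$ we have $t|s|^2\to m$, and the crest $|E|=1$ lies at
\[
x=-\frac{\eta_0t}{|\lambda_1+\omega|^2}+O(\sqrt t\log t).
\]
For $\alpha\ne-\omega$ the pulse therefore has the asymptotic velocity $-\eta_0/(\alpha+\omega)^2$. At resonance, $\alpha=-\omega$ with $\eta_0\ne0$, it accelerates uniformly: $x\sim-\eta_0\kappa^2t^2/m$.

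c) With the same $\alpha$ and small $0<\nu<\mu$, take $S_0=1$ and
\begin{equation}
P_0=\Big(\lambda-\alpha+\frac{\mu}{y+i}\Big)^2-\nu^2\frac{y-i}{(y+i)^5}.
\end{equation}
For real $y$ the two roots are distinct and smooth. They lie within $2\mu$ of $\alpha$, and their imaginary parts are between $(\mu-\nu)/(1+y^2)$ and $(\mu+\nu)/(1+y^2)$. So (H) and (\ref{loc}) hold, and we obtain a global localized two-soliton. Each root, however, has a branch point at $y=i$. By Theorem 2, neither is the initial eigenvalue of a global one-soliton. Only the pair survives, so the $n$-fold DT of Section 4 gives global solitons that cannot be assembled from global one-soliton data.

d) The hypothesis in Theorem 2(ii) cannot be dropped. On the strip $|\im\zeta|\le\pi/8$ we have $\re(1+t\cosh^{-2}\zeta)>0$ for $t\ge0$. So $\zeta+t\tanh\zeta$ is univalent there. Since $\im\tanh\zeta$ has the sign of $\im\zeta$, the equation $\zeta+t\tanh\zeta=y-i\pi/8$ has one root in the strip, and $\im\zeta<0$. Define $\lambda_1\in\Pi$ by $c(\lambda_1)=-\tanh\zeta$. The principal part at $\lambda_1$ of
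\[
\frac{e^{2\theta t}}{c(\lambda)+\tanh(z-i\pi/8)}
\]
satisfies (\ref{lin}) and defines a global soliton. Its initial eigenvalues accumulate at two points of $\partial\Pi$, where $c=\pm1$. Condition (H) fails, because $\tanh(z-i\pi/8)$ has poles in $\C_+$.

\section{Conclusion}

We have extended the DT of the (2+1)-dimensional HMBE to all $n$-solitons with variable eigenvalues. Condition (H) gives solitons that never break for $t\ge0$. It gives all those with bounded spectrum whose initial eigenvalues lie in $\Pi$ and accumulate at no more than one boundary point. The localized ones spread according to the semicircle law (\ref{semi}). The results include the Schr\"odinger-Maxwell-Bloch case $\epsilon_2=0$ and the complex modified KdV-Maxwell-Bloch case $\epsilon_1=0$.

We have not classified solitons with unbounded spectrum, with eigenvalues on the line $c'(\re\lambda)=0$, or with several accumulation points on $\partial\Pi$, as in example d). Solutions containing radiation are also left open.

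\end{document}
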